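# Growth spectra and lamination posets of automorphisms of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an automorphism of $F_n$, let $e$ be the number of attracting laminations, $d$ the largest degree of polynomial growth of a conjugacy class, and $R$ the rank of the fixed subgroup. Levitt found all possible triples $(e,d,R)$. We solve the same problem with $e$ replaced by the whole poset of attracting laminations. As a consequence, two explicit inequalities decide which lists of growth types $\lambda_i^pp^m$ occur in rank $n$ with given $d$ and $R$, the values of the $\lambda_i$ being left free. For an arbitrary poset, deciding whether it occurs in rank $n$ is NP-complete.

## Introduction

A homeomorphism of a compact surface has one attracting lamination for each pseudo-Anosov piece. These laminations live on disjoint subsurfaces, and a curve which grows exponentially grows like $\lambda^p$. For an automorphism $\alpha$ of $F_n$, one attracting lamination may contain another, and this produces growth like $\lambda^pp^m$ with $m>0$. The number $e$ of laminations is therefore only a first approximation to two finer invariants.

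The first is the *poset* $P(\alpha)$ of attracting laminations, ordered by inclusion.

The second records the growth of conjugacy classes. By [L, Theorem 6.2], there are numbers $1<\lambda_1<\dots<\lambda_\ell$ and integers $m_i\ge0$ such that the exponential growth types which occur are exactly the $\lambda_i^pp^m$ with $0\le m\le m_i$. We call $(m_1,\dots,m_\ell)$ the *profile* of $\alpha$.

As in [L], we also keep track of $R=\operatorname{rk}\operatorname{Fix}\alpha$ and of the *degree* $d$, the largest degree of polynomial growth of a conjugacy class. We write $x^+=\max(x,0)$, and
$$R'=\max(R,1)\ \text{ if }d=0,\qquad R'=\max(R,2)\ \text{ if }d>0.$$
We only consider exponentially growing automorphisms, since otherwise the poset and the profile are empty.

**Theorem 1.** *Let $\ell\ge1$ and $m_1,\dots,m_\ell,d,R\ge0$. Put $e=\sum(m_i+1)$ and $h=\sum m_i$. There is $\alpha\in\operatorname{Aut}(F_n)$ with profile $(m_1,\dots,m_\ell)$, degree $d$, and fixed subgroup of rank $R$ if and only if*
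$$\begin{aligned}e+h+(d-1)^++R'&\le n,\\ 4e+2d+2R'&\le 3n+1\qquad(\le 3n\text{ if }d=0).\end{aligned}\tag{$*$}$$

*The inequalities $(*)$ also hold with $e=|P(\alpha)|$ and $h$ the number of non-minimal elements of $P(\alpha)$. They suffice to realize, with given $d$ and $R$, any poset in which each element lies above only one minimal element.*

Theorems 1 and 2 of [L] amount to $(*)$ with the term $h$ removed. They include the Levitt–Lustig bound $4e\le3n-2$. Levitt also gave a separate bound for the length $s$ of a chain $\Lambda_0\supsetneq\dots\supsetneq\Lambda_s$ of laminations [L, Theorem 4.7]. In rank $10$, his bounds are $e\le7$ and $s\le4$; Theorem 1 shows that $e=7$ forces $s\le2$. More generally, the possible quadruples $(e,s,d,R)$ are those with $s<e$ which satisfy $(*)$ for $h=s$.

For general posets, $e$ and $h$ are not enough. Call a family of sets *connected* if any two members are joined by a sequence of members in which consecutive ones intersect. A set $T$ of minimal elements of a finite poset $P$ is *admissible* if there are sets $N(x)\subset T$, for $x\in P$, such that:

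- $1\le|N(x)|\le3$, and $N(x)=\{x\}$ for $x\in T$;
- the family $(N(y))_{y\in P}$ is connected, and so is $(N(y))_{y\le x}$ for each $x\in P$.

Let $\tau(P)$ be the largest cardinality of an admissible set.

**Theorem 2.** *A poset $P$ with $e\ge1$ elements is the poset of attracting laminations of an automorphism of $F_n$ if and only if*
$$n\ge 2e+1-\tau(P).$$

In particular, every such poset occurs in rank $2e$. As an example, take four minimal elements and two further elements, each above all four and incomparable with the other. This poset first occurs in rank $10$. The union of two 2-element chains and two isolated points has the same $e,h,s$, but occurs in rank $9$.

Both theorems follow from our main result. It uses *plans*, a weighted version of admissible sets (Definition 2.1).

**Theorem 3.** *Let $P$ be a non-empty finite poset, and $d,R\ge0$. There is $\alpha\in\operatorname{Aut}(F_n)$ with $P(\alpha)\simeq P$, degree $d$, and fixed subgroup of rank $R$ if and only if $P$ has a plan of rank at most $n$ which supports $(d,R)$.*

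*In this case, given any positive integers $k_x$ $(x\in P)$, one may arrange that the lamination corresponding to $x$ has expansion factor $(3+2\sqrt2)^{k_x}$.*

The appendix shows that a criterion as simple as $(*)$ should not be expected for all posets.

**Theorem 4.** *Given $P$ and $n$, it is NP-complete to decide whether $P$ is the poset of attracting laminations of an automorphism of $F_n$.*

The closest earlier work is [L]. More recently, Dowdall, Guerch, Gupta, Mutanguha and Uyanik [DGGMU] proved that the poset of lamination orbits is an invariant of the mapping torus. Coulon, Hilion, Horbez and Levitt [CHHL] extended the description of growth types to toral relatively hyperbolic groups. To our knowledge, the realization problem in a given rank has not been treated for posets or for profiles. We do not address the arithmetic question of which numbers $\lambda_i$ occur in rank $n$.

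Here is the idea of the proofs. Each lamination uses up part of the Euler characteristic of a train track graph. A pseudo-Anosov map of a punctured torus uses one unit, and every other lamination uses at least two. A lamination must also join together all the laminations it contains, and two units are enough to join three previously unconnected pieces. A plan records which laminations are tori and which pieces the others join. Conversely, any three pieces may be joined by a stratum with two edges, in such a way that the new lamination contains exactly the prescribed ones and no polynomially growing class is created.

Section 1 collects known facts, and Section 2 is about the combinatorics of plans. We extract a plan from an automorphism in Section 3, and we build an automorphism from a plan in Section 4. Theorems 1, 2 and 3 are deduced in Section 5.

## 1. Preliminaries

We write $i_g$ for conjugation by $g$, and $\bar\gamma$ for the reverse of a path. Paths are reduced and have endpoints at vertices, unless stated otherwise. If $f$ is a map of graphs, $f_\#(\gamma)$ is the tightened image of $\gamma$.

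### Laminations and growth

Let $f:G\to G$ be a relative train track map [BH] whose exponential strata are aperiodic. These strata are in bijection with the attracting laminations [BFH, §3.1]. The *tiles* of an exponential stratum are the paths $f^j_\#(E)$, for $E$ an edge of the stratum. The finite subpaths of leaves of its lamination are, up to orientation, the subpaths of its tiles. The *expansion factor* of the lamination is the Perron–Frobenius eigenvalue of the stratum.

A lamination with expansion factor $\lambda$ has a *type*, defined inductively. A minimal lamination has type $(\lambda,0)$. Otherwise, let $(\lambda',m')$ be the lexicographically largest type of a lamination properly contained in it. The type is then $(\lambda,0)$, $(\lambda,m'+1)$ or $(\lambda',m')$, according as $\lambda'<\lambda$, $\lambda'=\lambda$ or $\lambda'>\lambda$. By [L, Theorem 6.2], some conjugacy class grows like $\lambda^pp^m$, with $\lambda>1$, if and only if some lamination has type $(\lambda,m)$.

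**Proposition 1.1** ([L, 1.4, 1.6, 4.4, 4.6]). *Let $\alpha\in\operatorname{Aut}(F_n)$ have degree $d$ and fixed subgroup of rank $R$.*

1. *The elements growing polynomially under $\alpha$ form a malnormal subgroup.*
2. *If $d>0$, some power of the outer class of $\alpha$ has a representative with non-cyclic fixed subgroup.*
3. *If $d>0$, then $R+d-1\le n$ and $2R+2d+k\le3n+1$, where $k$ is the rank of the subgroup of $H_1(F_n)$ generated by periodic conjugacy classes.*

We only use (2) and (3) for polynomially growing automorphisms.

### Completely split train tracks

Every outer automorphism has a power represented by a *CT* $f:G\to G$, with filtration $(G_i)$ [FH]. We need the following properties, for which see [FH, §4] and [HM2, §1], in particular Fact 1.42 there. Property (C5) is [HM1, Proposition 2.31].

**(C1)** Exponential strata are aperiodic. Any other irreducible stratum $H_i$ is a single edge $E$, called an NEG edge. If $E$ is fixed, it is a loop or has both ends in $G_{i-1}$. Otherwise $f(E)$ splits as $E\cdot u$, with $u$ a non-trivial closed path in $G_{i-1}$.

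**(C2)** The zero strata occur in consecutive groups, each just below an exponential stratum $H_r$. Such a zero stratum is a contractible component of $G_{r-1}$ and contains no fixed point. Its vertices belong to $H_r$, and every edge meeting it lies in it or in $H_r$.

**(C3)** Indivisible Nielsen paths have endpoints at vertices. Those of NEG height have the form $Ew^k\bar E$, with $E$ a linearly growing edge and $w$ a lower closed Nielsen path. For $H_r$ exponential there is, up to orientation, at most one indivisible Nielsen path $\rho$ of height $r$. It has an illegal turn in $H_r$, the paths $\rho$ and $\bar\rho$ begin with distinct oriented edges of $H_r$, and some endpoint of $\rho$ is not in $G_{r-1}$.

**(C4)** Every circuit has a completely split iterate, and $f^k_\#(E)$ is completely split if $E$ is an edge of an irreducible stratum. The terms of a complete splitting are edges of irreducible strata, indivisible Nielsen paths, exceptional paths $Ew^k\bar E'$ (with $E,E'$ linear and $w$ a closed Nielsen path), and maximal subpaths in zero strata.

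**(C5)** The lamination of $H_s$ is contained in that of $H_r$ if and only if, for some (equivalently, every) edge $E$ of $H_r$, some $f^k_\#(E)$ has an edge of $H_s$ as a term.

By (C2), a term adjacent to a zero-stratum term is an edge of the corresponding exponential stratum $H_r$. Indeed, it starts in $H_r$ at a vertex which is not fixed.

## 2. Plans

Let $P$ be a poset with $e\ge1$ elements, $h$ of which are not minimal.

**Definition 2.1.** A *plan* for $P$ consists of a finite set $V$ with integer weights $r_v\ge1$, a set $T$ of minimal elements of $P$, and sets $N(x)\subset V$ for $x\in P$, such that:

1. $1\le|N(x)|\le3$, and $|N(x)|=1$ if $x\in T$;
2. the number $t_v$ of $x\in T$ with $N(x)=\{v\}$ is at most $r_v$;
3. the family $(N(y))_{y\in P}$ is connected and covers $V$, and each family $(N(y))_{y\le x}$ is connected.

Its *rank* is
$$1+2e-|T|+\sum_{v}(r_v-1).$$
Put $r_v^*=r_v+\min(r_v-t_v,1)$. The plan *supports* $(d,R)$ if one of the following holds:

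- (a) $d=0$, and $r_v\ge R'$ for some $v$;
- (b) $d>0$, and $r_v^*\ge R'+d$ for some $v$;
- (c) $d>0$, $R\ge3$, and there are $v\ne w$ with $r_v\ge R$ and $r_w^*\ge d+2$.

In the examples of Section 4, $v$ will be a polynomially growing subgroup of rank $r_v$, with $t_v$ punctured tori attached to it.

**Remark 2.2.** Two modifications of a plan do not increase its rank.

First, we may *lower* a weight $r_v\ge2$ by one. If $t_v=r_v$, we also remove from $T$ one element $x$ with $N(x)=\{v\}$. This never makes $T$ empty.

Second, if $T$ is empty, we may replace $V$ by one point of weight $1+\sum(r_v-1)$ and put one minimal element in $T$. The new plan supports $(d,R)$ if the old one does. For $d>0$, this is because the new weight is at least $R'+d-1\ge2$.

**Proposition 2.3.** *If $P$ has a plan of rank at most $n$ supporting $(d,R)$, then $(*)$ holds. The converse is true if each element of $P$ lies above only one minimal element.*

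*Proof.* Let $W=\sum(r_v-1)$ and $\Delta=\sum(r_v-t_v)$. Since $|T|\le e-h$, we have
$$n\ge e+h+1+W.$$
Connectedness gives $|V|-1\le\sum(|N(x)|-1)\le2(e-|T|)$. As $|T|=W+|V|-\Delta$, we get $3|T|\le2e+1+W-\Delta$, and so
$$3n\ge4e+2+2W+\Delta.$$
In case (a), $W\ge R'-1$. In cases (b) and (c), either $W\ge R'+d-1$, or $W\ge R'+d-2$ and $\Delta\ge1$. This yields $(*)$.

For the converse, let $(r,a)=(R',R')$ if $d=0$, and $(r,a)=(R'+d-1,R'+d-2)$ if $d>0$. Choose a set $T$ of minimal elements with cardinality
$$t=\min\left(e-h,\left\lfloor\tfrac{2e+a}3\right\rfloor\right).$$
The inequalities $(*)$ say exactly that $2e+r-t\le n$.

Let $V$ consist of a point $v_*$ of weight $r$ and $(t-a)^+$ points of weight $1$. We give each $x\in P$ a *home* in $V$. Each point other than $v_*$ is the home of one element of $T$. All other minimal elements have home $v_*$. A non-minimal element has the same home as the minimal element below it.

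Number the points $v_1,\dots,v_q$ of $V$ so that the number $g_j$ of elements of $P\setminus T$ with home $v_j$ is non-increasing in $j$. Since $q-1=(t-a)^+\le2(e-t)$, we have $2(g_1+\dots+g_j)\ge j$ for $j<q$. Go through $P\setminus T$ in the order of the homes, and hand out $v_2,\dots,v_q$ in turn, two to each element, until none is left. Then $v_{j+1}$ goes to an element whose home is among $v_1,\dots,v_j$.

Let $N(x)$ consist of the home of $x$ and the points it has received. The whole family is connected and covers $V$. The sets $N(y)$ with $y\le x$ all contain the home of $x$. We thus have a plan of rank $2e+r-t$, and it supports $(d,R)$ at $v_*$. ∎

## 3. Bounding the rank

**Proposition 3.1.** *Let $\alpha\in\operatorname{Aut}(F_n)$ have non-empty poset $P$, degree $d$, and fixed subgroup of rank $R$. Then $P$ has a plan of rank at most $n$ supporting $(d,R)$.*

The proof occupies this section. Let $f:G\to G$ be a CT representing the outer class of a power $\alpha^q$. Passing to $\alpha^q$ changes neither $P$ nor $d$. We have $\operatorname{rk}\operatorname{Fix}\alpha^q\ge R$, because $\operatorname{Fix}\alpha$ is a free factor of $\operatorname{Fix}\alpha^q$ [DS].

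For $x\in P$, let $H_x$ be the corresponding stratum, and $\rho_x$ its indivisible Nielsen path if there is one. Let $K_x$ be the union of $H_x$ and the zero strata just below it, and let $G^x$ be the union of the strata below $K_x$. A vertex of $K_x$ is *old* if it is in $G^x$, and *new* otherwise. Let $\nu_x$ be the number of new vertices, and define the *cost*
$$\kappa_x=\#\{\text{edges of }K_x\}-\nu_x.$$

### The polynomial part

For each path $\rho_x$, introduce an abstract edge $\varepsilon_x$ with the same endpoints. Let $Z$ be the graph formed by the $\varepsilon_x$ and the polynomially growing NEG edges. By (C3), sending $\varepsilon_x$ to $\rho_x$ defines an immersion $Z\to G$ which is injective on vertices. Graphs of this kind are used in the weak attraction theory of [BFH] and of Handel and Mosher, and in [G].

**Lemma 3.2.** *The map $f$ lifts, up to homotopy relative to the vertices, to a polynomially growing homotopy equivalence $f_Z$ of $Z$ fixing all vertices. If $R\ge2$, then $f_Z$ induces on some component $Z_1$ an automorphism whose fixed subgroup has rank at least $R$. If $d>0$, then $f_Z$ has degree $d$ on some component $Z_2$.*

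*Proof.* By (C3) and induction on height, Nielsen paths lift to $Z$. Hence so do exceptional paths.

Consider a completely split circuit, or a completely split path with fixed endpoints, which grows polynomially. No term is an exponentially growing edge, so no term lies in a zero stratum. It therefore lifts to $Z$.

This applies to $f(E)=E\cdot u$ when $E$ is an edge of $Z$, and defines $f_Z(E)$. Let $f_Z$ fix each $\varepsilon_x$. The map $f_Z$ is triangular, so it is a polynomially growing homotopy equivalence. Since $Z\to G$ is an immersion, circuits of $Z$ grow like their images in $G$. By (C4), every polynomially growing circuit of $G$ has an iterate which lifts. This gives $Z_2$.

If $R\ge2$, the lift of $f$ to the universal cover which corresponds to $\alpha^q$ has a fixed point [BH, Lemma 2.1]. So $\operatorname{Fix}\alpha^q$ is the group of Nielsen loops at some point of $G$. These loops are concatenations of indivisible Nielsen paths and pieces of fixed edges, so we may take that point to be a vertex. The loops then lift to $Z$, which gives $Z_1$. ∎

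### The cost of a lamination

Let $W_x$ be the graph formed by the vertices and NEG edges of $G^x$, the edges $\varepsilon_y$ with $H_y\subset G^x$, and the graphs $K_y$ with $y<x$ in $P$.

**Lemma 3.3.**

1. *The graphs $K_y$, for $y\le x$, lie in a single component of $W_x\cup K_x$.*
2. *At most $\kappa_x+1$ components of $W_x$ meet $K_x$.*
3. *$\kappa_x\ge1$. If $\kappa_x=1$, then $x$ is minimal, $K_x$ has no old vertex, and $\rho_x$ exists and is closed.*

*Proof.* Let $E$ be an edge of $H_x$. For $k$ large, $f^k_\#(E)$ crosses every edge of $H_x$, and by (C5) it has an edge of each $H_y$ with $y<x$ as a term. All its terms which are exponential edges or zero-stratum paths lie in graphs $K_y$ with $y\le x$. The path $\rho_x$ is not a term, because $f^k_\#(E)$ has no illegal turn in $H_x$.

Replace the Nielsen and exceptional terms by their lifts to $Z$. We obtain a path in $W_x\cup K_x$ which passes through all vertices of $K_x$ and meets each $K_y$ with $y<x$. Since $W_y\cup K_y\subset W_x$ for $y<x$, assertion (1) follows by induction.

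Suppose that $b$ components of $W_x$ meet $K_x$, and collapse each of them to a point. By (1), the image of $K_x$ is connected. It has $\nu_x+b$ vertices and $\nu_x+\kappa_x$ edges, which proves (2).

Suppose that $K_x$ has an old vertex. We recall the standard reason why $\kappa_x\ge2$. Choose a forest in $K_x$ containing all its vertices, with exactly one old vertex in each component. It has $\nu_x$ edges, so $\kappa_x$ edges of $K_x$ remain. A circuit of $G^x\cup K_x$ crossing the remaining edges $m$ times crosses edges of $K_x$ at most $(2\nu_x+1)m$ times. If $\kappa_x=0$, then $m=0$. If $\kappa_x=1$, collapse the forest. The image of the remaining edge crosses that edge at most once [BFH, Corollary 3.2.2], so $m$ does not increase under iteration. Both cases are impossible, since closing up a suitable subpath of a tile gives a circuit whose iterates cross $H_x$ unboundedly often.

Now suppose that $K_x$ has no old vertex. By (1), it is connected and $x$ is minimal. It is invariant and carries exponential growth, so its rank $\kappa_x+1$ is at least $2$. If the rank is $2$, the commutator of a basis gives a periodic circuit in $K_x$. This circuit lifts to $Z$, and the only edge available to the lift is $\varepsilon_x$. Thus $\varepsilon_x$ exists and is a loop. ∎

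### Extracting a plan

Let $T=\{x:\kappa_x=1\}$. If $\rho_x$ exists, choose a new endpoint $w_x$ of it. Choose also a vertex $o_x$ of $K_x$, as follows. It is old if $K_x$ has an old vertex. Failing that, it is the other endpoint of $\rho_x$ if $\rho_x$ exists (so $o_x=w_x$ if $\rho_x$ is closed). Otherwise it is arbitrary.

Define a graph $Y\supset Z$ with the same vertices as $G$. Its edges are all NEG edges, the $\varepsilon_x$, and one auxiliary edge to $o_x$ from each new vertex of $K_x$ other than $w_x$. An auxiliary edge may be a loop. Thus $x$ contributes exactly $\nu_x$ edges to $Y$.

Let $V$ be the set of components of $Y$, and $r_v$ the first Betti number of $v$. Counting edges gives
$$n-1=\sum_v(r_v-1)+\sum_x\kappa_x.\tag{1}$$
Each vertex of $G$ first appears in the filtration with some $K_x$ or with an NEG edge. By (C1), an NEG edge brings at most one vertex. So we can assign distinct incident edges of $Y$ to the vertices, and therefore $r_v\ge1$.

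Choose a set $S_x\ni o_x$ consisting of one vertex of $K_x$ in each component of $W_x$ meeting $K_x$. If $K_x$ has no old vertex, let $S_x=\{o_x\}$. In either case $|S_x|\le\kappa_x+1$. Let $N(x)$ be the set of components of $Y$ which meet $S_x$, together with the component of $w_x$ if $\rho_x$ is closed. It has one element if $x\in T$.

**Lemma 3.4.** *The sets $N(x)$ satisfy condition (3) of Definition 2.1.*

*Proof.* For a downward closed set $I\subset P$, let $Y_I=Y\cup\bigcup_{y\in I}K_y$. We claim that two distinct components of $Y$ lying in the same component of $Y_I$ are joined by a sequence of successively intersecting sets $N(y)$, with $y\in I$.

Argue by induction on $|I|$, and let $x$ be maximal in $I$. It suffices to join every vertex of $K_x$, within $Y_{I\setminus\{x\}}$, to a member of $N(x)$. An old vertex is joined to $S_x$ in $W_x$. A new vertex other than $w_x$ is joined to $o_x$. Finally, $w_x$ lies in a member of $N(x)$ if $\rho_x$ is closed, and is joined by $\varepsilon_x$ to another vertex of $K_x$ if not. This proves the claim.

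Now apply it to $I=P$, using the connectedness of $G$, and to $I=\{y:y\le x\}$, using Lemma 3.3(1). ∎

*Mark* those edges $\varepsilon_x$ which are loops. Let $\delta_v\ge0$ be $r_v$ minus the number of marked loops in $v$, and put $r_v^\circ=r_v+\min(\delta_v,1)$.

**Lemma 3.5.** *One of the conditions (a), (b), (c) holds with $r^\circ$ in place of $r^*$.*

*Proof.* If $R\ge2$, then $Z_1$ has rank at least $R$ by the Bestvina–Handel theorem [BH]. This settles the case $d=0$.

Let $d>0$, and let $w\in V$ contain $Z_2$. Suppose that some power of $f_Z$ is represented on $\pi_1Z_2$ by an automorphism whose fixed subgroup has rank at least $S$. We claim that $r_w^\circ\ge S+d$.

By Proposition 1.1(3), $Z_2$ has rank at least $S+d-1$. So we may assume that $Z_2$ and $w$ both have rank exactly $S+d-1$. The same proposition then shows that periodic classes span a subgroup of rank less than $r_w$ in $H_1(Z_2)$. Every marked loop of $w$ lies in $Z_2$, because the two ranks agree. These loops are fixed and homologically independent. Hence $\delta_w>0$, as claimed.

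By Proposition 1.1(2) we may always take $S=2$. This gives (b) if $R\le2$. Suppose $R\ge3$. If $Z_1=Z_2$, we take $S=R$ and get (b). If $Z_1\ne Z_2$ and $Z_1\subset w$, then $r_w\ge R+d+1$ and (b) holds again. If $Z_1\not\subset w$, we have (c). ∎

*Proof of Proposition 3.1.* The sets $N(x)$ may have more than three elements. We correct this by merging elements of $V$, which preserves the conclusion of Lemma 3.4.

First consider in turn each $x\notin T$ with $\rho_x$ closed. If $w_x$ and $o_x$ belong to distinct elements $v,w$ of $V$, merge these into one element of weight $r_v+r_w-1$, and unmark $\varepsilon_x$. This does not change $\sum(r_v-1)$. After these mergers, $|N(x)|\le\kappa_x+1$ for all $x$.

Next, as long as some $N(x)$ has more than three elements, merge two of them, $v$ and $w$, into one element of weight $r_v+r_w$. Each such merger adds $1$ to $\sum(r_v-1)$, and at most $\sum_{x\notin T}(\kappa_x-2)$ are needed. By (1), the final weights satisfy
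$$1+|T|+2(e-|T|)+\sum(r_v-1)\le n.$$

In both kinds of merger the numbers $\delta$ add up, and the new weight is at least each of the old ones. So the conclusion of Lemma 3.5 persists. The only point to check is a merger of the two elements in (c); it gives weight at least $R+(d+1)-1$, so (b) holds.

For $x\in T$ the loop $\varepsilon_x$ is still marked. Hence $r_v-t_v\ge\delta_v\ge0$ and $r_v^*\ge r_v^\circ$. We have the required plan. ∎

## 4. Examples

**Proposition 4.1.** *Suppose that $P$ has a plan of rank at most $n$ supporting $(d,R)$, and let $k_x\ge1$ for $x\in P$. Then some $\alpha\in\operatorname{Aut}(F_n)$ has poset $P$, degree $d$, fixed subgroup of rank $R$, and expansion factors $(3+2\sqrt2)^{k_x}$.*

We build a relative train track map fixing every vertex. It is made of a polynomially growing block for each $v\in V$, a torus for each $x\in T$, and a pair of edges for each $x\notin T$. The blocks, and the way tori are inserted in them, are adapted from the automorphisms $\beta_\ell$ and $\theta_n$ of [L, §5].

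### Polynomial blocks

A *block* is a graph with a base vertex $v$ and a homotopy equivalence $\beta$, of one of three types. In types I and II we assume $S\ge2$ and $d\ge1$.

- Type 0 is a rose, and $\beta$ is the identity.
- Type I has fixed loops $z_1,\dots,z_S$ at $v$. For $1\le j\le d$, it has an edge $E_j$ from $v$ to a new vertex carrying a fixed loop $l_j$. Put $b_j=E_jl_j\bar E_j$. We set $\beta(E_j)=c_jE_j$, where $c_1=z_2$ and $c_j=b_{j-1}z_1$ for $j\ge2$.
- Type II is obtained from type I by deleting $z_S$ and replacing $E_1,l_1$ by a single loop $b_1$ at $v$, with $\beta(b_1)=b_1z_1$.

Type I has rank $S+d$ and contains $S+d$ fixed loops. Type II has rank $S+d-1$ and contains $S+d-2$ fixed loops.

**Lemma 4.2.** *In types I and II, all loops at $v$ grow polynomially with degree at most $d$, and some circuit grows with degree $d$. The group $\operatorname{Fix}\beta$ has rank $S$, and $\operatorname{Fix}(i_{z_1^2}\circ\beta)=\langle z_1\rangle$.*

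*Proof.* Except for $b_1$ in type II, we have $\beta^p(b_j)=C_{j,p}b_jC_{j,p}^{-1}$, where
$$C_{j,p}=\beta^{p-1}(c_j)\cdots\beta(c_j)c_j.$$
The word $\beta^p(b_1)$ is $z_2^pb_1z_2^{-p}$ or $b_1z_1^p$. By induction on $j$, the reduced word $\beta^p(b_j)$ neither begins with $z_1^{\pm1}$ nor ends with $z_1^{-1}$, and the product defining $C_{j+1,p}$ involves no cancellation. Hence $\beta^p(b_j)$ and $C_{j,p}$ grow like $p^j$. The word $z_1\beta^p(b_d)$ is cyclically reduced, so the first assertion follows.

Let $z$ be $1$ or $z_1^2$. Suppose that $i_z\circ\beta$ fixes a word $g$ involving some $b_j$, and take $j$ maximal. Let $a$ be the prefix of $g$ before the first letter $b_j^{\pm1}$. No such letter cancels when $\beta$ is applied, so we may compare prefixes.

If $j\ge2$, we find $z\beta(a)c_j=a$, and by iteration $z^p\beta^p(a)C_{j,p}=a$. This is impossible, because $z^p\beta^p(a)$ grows with degree at most $j-1$. If $j=1$ in type I, we find $zaz_2=a$. If $j=1$ in type II and $z=z_1^2$, we find $za=a$ or $zaz_1^{-1}=a$. All these equations fail in the abelianization.

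Thus $\operatorname{Fix}(i_{z_1^2}\circ\beta)=\langle z_1\rangle$, and $\operatorname{Fix}\beta=\langle z_1,\dots,z_S\rangle$ in type I. In type II, $\operatorname{Fix}\beta$ is contained in $\langle z_2,\dots,z_{S-1}\rangle*\langle z_1,b_1\rangle$. There $\beta$ is the free product of the identity and a Dehn twist, so the fixed subgroup has basis $z_1,\dots,z_{S-1},b_1z_1b_1^{-1}$. ∎

By Remark 2.2, we may assume $T\ne\emptyset$. We attach to each $v\in V$ a block of rank $r_v$ with at least $t_v$ fixed loops, lowering some weights if necessary.

If $r_v^*\ge S+d$, this can be done with a block of type I or II with parameters $S,d$. Indeed, either $r_v$ can be lowered to $S+d$, or $r_v=S+d-1>t_v$. In case (a), we lower $r_v$ to $R'$. In case (b), we use such a block at $v$, with $S=R'$. In case (c), we use one at $w$, with $S=2$, and we lower $r_v$ to $R$. All other blocks have type 0.

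Let $v_*$ be the element called $v$ in (a), (b) or (c). The fixed subgroup of its block has rank $R'$.

### Tori

The substitution
$$\sigma(B)=BA^2,\qquad\sigma(A)=A(BA^2)^2$$
is an automorphism of $\langle A,B\rangle$ fixing $[A,B]=AB\bar A\bar B$. Its matrix $M=\begin{pmatrix}5&2\\2&1\end{pmatrix}$ has eigenvalue $3+2\sqrt2$. It is induced by a pseudo-Anosov map of a punctured torus.

For each $x\in T$, replace one fixed loop in the block of $N(x)$ by a rose $H_x$ with edges $A_x,B_x$. In the images of edges, replace that loop by $u_x=[A_x,B_x]$. Define $f$ to be $\sigma^{k_x}$ on $H_x$, and to be given by the maps $\beta$ elsewhere.

Fix $x_0\in T$, and let $\theta(\gamma)\in\mathbf Z/2$ count the crossings of $B_{x_0}$ by a path $\gamma$. Since $M$ is the identity modulo $2$, we have $\theta\circ f=\theta$.

### Joining three pieces

We treat the elements $x\notin T$ one at a time, in an order extending that of $P$. Write $N(x)=\{v_0,v_1,v_2\}$, with repetitions allowed. Add a stratum $H_x$ consisting of an edge $A=A_x$ from $v_0$ to $v_1$ and an edge $B=B_x$ from $v_0$ to $v_2$.

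Let $g_i$ be a non-trivial loop at $v_i$ in the graph built so far, with $\theta(g_i)=0$. These loops will be specified later. Define $\psi$ to be the identity on lower edges, and
$$\psi(B)=D:=Ag_1\bar Ag_0B,\qquad\psi(A)=Dg_2\bar Dg_0A.$$
This is a homotopy equivalence, being the composition of $B\mapsto(Ag_1\bar Ag_0)B$ and $A\mapsto(Bg_2\bar Bg_0)A$. Let $f'$ be the map already defined, extended by the identity on $A$ and $B$. We set $f=\psi^{k_x}\circ f'$. The relation $\theta\circ f=\theta$ still holds.

The images under $\psi$ of $A,B,\bar A,\bar B$ begin with $A,A,\bar A,\bar B$ respectively. So the only illegal turn in $H_x$ is $\{A,B\}$. Call a path *legal* if it contains neither $\bar AB$ nor $\bar BA$. The image of a legal path under $\psi$ is reduced and legal. The map $f'_\#$ preserves the number of illegal turns, since it sends non-trivial lower paths to non-trivial lower paths.

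It follows that $f$ is a relative train track map, and that $H_x$ has transition matrix $M^{k_x}$. The final graph $G$ is connected, and its rank is that of the plan.

**Lemma 4.3.** *Let $\gamma$ be a path or circuit in the union of $H_x$ and the lower strata. If $\gamma$ has $m>0$ illegal turns in $H_x$, then $\psi_\#(\gamma)$ has fewer than $m$.*

*Proof.* Cut $\gamma$ at its illegal turns. Then $\psi_\#(\gamma)$ is a concatenation of subpaths of the images of the pieces, and illegal turns only occur at the junctions. Suppose there are still $m$ of them. Then every piece survives. So there are legal paths $\xi,\eta$, beginning with $A,B$ respectively, such that $\psi(\xi)$ and $\psi(\eta)$ agree up to a point where one continues with $A$ and the other with $B$. In particular they cannot separate at an edge $\bar A$ or $\bar B$, or at a lower edge.

The path $\psi(\xi)$ begins with $Dg_2\bar Dg_0A$, and $\psi(\eta)$ begins with $D$. Since $\bar D$ begins with $\bar B$, the second $H_x$-edge of $\eta$ is $\bar B$. Hence the two images agree along $Dg_2\bar Dg_0$.

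The next edge of $\psi(\eta)$ is $A$ or $B$. It is the first edge in the image of an edge, so it is $A$, and $\psi(\eta)$ continues with $Ag_1\bar Ag_0B$. The two images therefore agree along $\psi(A)g_1\bar Ag_0$, and both continue with an edge of $H_x$.

This forces the second $H_x$-edge of $\xi$ to be $\bar A$. But $\psi(\bar A)$ begins with $\bar A\bar g_0A$. We get $\bar g_0=g_0$, which is absurd. ∎

### Choosing the sublaminations

For $I\subset P$ downward closed, let $\mathcal G_I$ be the groupoid of paths generated by the non-exponential edges, all the loops $u_y$ $(y\in T)$, and the edges $A_y,B_y$ with $y\in I$. We write $\mathcal G_{<x}$ when $I=\{y:y<x\}$. The loops $g_i$ for $x$ will be chosen in $\mathcal G_{<x}$. Inductively, this makes every $\mathcal G_I$ invariant under $f_\#$.

Call $f^j_\#(A_y)$ the *$j$-tile* of $y$, and disregard orientations. The $(j+1)$-tile contains two copies of the $j$-tile which do not overlap. Say that a loop $g$ is *attracted* to $y$ if, for every $j$, some $f^p_\#(g)$ contains the $j$-tile of $y$.

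**Lemma 4.4.** *The loops $g_0,g_1,g_2$ may be chosen in $\mathcal G_{<x}$ so that each $y<x$ attracts one of them. With these choices, the laminations of $f$ satisfy $\Lambda_y\subset\Lambda_x$ if and only if $y\le x$.*

*Proof.* Let $\Pi_i$ be the group of loops at $v_i$ which lie in $\mathcal G_{<x}$ and in the kernel of $\theta$. It is infinite.

The loops of $\Pi_i$ not attracted to $y$ form a subgroup $U_{i,y}$. Indeed, if $f^p_\#(gg')$ contains the $(j+1)$-tile, then $f^p_\#(g)$ or $f^p_\#(g')$ contains the $j$-tile.

Let $y<x$. By condition (3) of Definition 2.1, some path of $\mathcal G_{<x}$ joins $H_y$ to one of the vertices $v_i$. The stratum $H_y$ is crossed by a legal circuit in $\mathcal G_{<x}$: take $A_y$ if $y\in T$, and otherwise the circuit $Ag_1\bar Ag_0$ formed with the data of $y$. The $j$-th iterate of this circuit contains the $j$-tile. Conjugating its square to $v_i$ gives an element of $\Pi_i$ whose non-trivial powers are all attracted to $y$. So $U_{i,y}$ has infinite index, for this $i$.

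No group is a finite union of subgroups of infinite index [N]. We may therefore choose $g_i\in\Pi_i$ non-trivial and outside all those $U_{i,y}$ which have infinite index. This proves the first assertion.

If $x\in T$, the tiles of $x$ stay in $H_x$, so $\Lambda_x$ is minimal. If $x\notin T$, the maximal lower subpaths in the tiles of $x$ are the paths $f^p_\#(g_i)$ and their reverses, and each $f^p_\#(g_i)$ does occur. So for $y\ne x$, we have $\Lambda_y\subset\Lambda_x$ if and only if some $g_i$ is attracted to $y$.

Suppose $y\not\le x$. If $y\notin T$, paths of $\mathcal G_{<x}$ do not cross $H_y$. If $y\in T$, they cross it only along powers of $u_y$, whereas the $1$-tile contains $A_yA_y$. In neither case is a $g_i$ attracted to $y$. ∎

### Polynomial growth and fixed subgroups

**Lemma 4.5.** *A path or circuit of $G$ which grows polynomially lies in $\mathcal G_\emptyset$.*

*Proof.* Suppose that $\gamma$ crosses a stratum $H_x$ with $x\notin T$, and take the highest one. All iterates of $\gamma$ cross $H_x$, since $f$ is a homotopy equivalence on each filtration element and fixes the vertices. By Lemma 4.3 some iterate is legal, so $\gamma$ grows exponentially.

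Now suppose that $\gamma$ crosses no such stratum and is not in $\mathcal G_\emptyset$. For some $x\in T$, it has a maximal subpath $s\subset H_x$ which is not a power of $u=u_x$. Since $\sigma$ is pseudo-Anosov, all circuits of $H_x$ other than powers of $u$ grow exponentially. So we may assume that $\gamma$ is not a circuit in $H_x$.

Write $\gamma$ as an alternating product of such subpaths $s$ and of paths in the groupoid generated by $u$ and the edges of the block outside $H_x$. A factor of the second kind lying between two of the first kind is not a power of $u$. These properties are preserved by $f_\#$. Hence $f^p_\#(\gamma)$ has a subpath equal to the reduction of $u^if^p_\#(s)u^j$, for some $i,j$ depending on $p$.

The commutator of this subpath with $u$ is conjugate to $f^p_\#([s,u])$. The element $[s,u]$ is non-trivial and lies in the third term of the lower central series, so it is not conjugate to a power of $u$. Its class therefore grows exponentially, and so does $\gamma$. ∎

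*Proof of Proposition 4.1.* For $v\in V$, let $Q_v$ be the group of loops at $v$ in $\mathcal G_\emptyset$. It is an immersed copy of the fundamental group of the block, and $f$ acts on it as $\beta$. By Lemmas 4.2 and 4.5, it is the set of all polynomially growing loops at $v$. It is malnormal by Proposition 1.1(1).

Let $\alpha_0$ be the automorphism induced by $f$ on $F=\pi_1(G,v_*)$. By Lemmas 4.2, 4.4 and 4.5, it has poset $P$, the required expansion factors, degree $d$, and fixed subgroup of rank $R'$. We next find $g\in F$ such that $i_g\circ\alpha_0$ has fixed subgroup of rank $R$. If $R=R'$, take $g=1$.

If $R=1$ and $d>0$, take $g=z_1^2\in Q_{v_*}$. An element fixed by $i_g\circ\alpha_0$ grows at most linearly under $\alpha_0$, so it lies in $Q_{v_*}$. Lemma 4.2 applies.

If $R=0$, take $g$ with $\theta(g)=1$. By Lemma 4.5, a non-trivial fixed element would have the form $\gamma q\bar\gamma$, with $\gamma$ a path from $v_*$ to some $v\in V$ and $q\in Q_v$. The loop $\bar\gamma gf(\gamma)$ would conjugate $f_\#(q)$ to $q$, so it would lie in $Q_v$ by malnormality. But $\theta$ vanishes on $Q_v$ and takes the value $1$ on this loop.

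Finally, write $F_n=F*F'$, and let $\iota$ invert each element of a basis of $F'$. Put $\alpha=i_g\circ(\alpha_0*\iota)$. By the normal form in a free product, the fixed elements of $\alpha$ lie in $F$. Adding loops at $v_*$ changes neither the exponential strata nor their tiles. The degree is still $d$, because every element of $Q_{v_*}$ grows with degree at most $d$ under $\alpha_0$. ∎

## 5. Proof of the main results

Theorem 3 is the conjunction of Propositions 3.1 and 4.1.

*Proof of Theorem 1.* The assertions about posets follow from Theorem 3 and Proposition 2.3.

Suppose that $\alpha$ has profile $(m_1,\dots,m_\ell)$. Each pair $(\lambda_i,m)$ with $m\le m_i$ is the type of a lamination, and this lamination is not minimal if $m>0$. So $P(\alpha)$ has at least $\sum(m_i+1)$ elements, of which at least $\sum m_i$ are not minimal. This gives $(*)$.

Conversely, assume $(*)$. Let $P$ be the disjoint union of $\ell$ chains, the $i$-th having $m_i+1$ elements, and let $k_x=i$ on the $i$-th chain. Proposition 2.3 and Theorem 3 realize these data with the given $d$ and $R$. The laminations in the $i$-th chain have types $((3+2\sqrt2)^i,m)$ with $0\le m\le m_i$. So the profile is $(m_1,\dots,m_\ell)$. ∎

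*Proof of Theorem 2.* An admissible set $T$ defines a plan with $V=T$ and all weights equal to $1$. It has rank $2e+1-|T|$ and supports $(0,1)$. So the condition is sufficient.

If $P$ occurs in rank $n$, it has a plan of rank at most $n$. By Remark 2.2, we may assume that $T\ne\emptyset$ and that all weights are $1$. Identify each $v$ having $t_v=0$ with some $w$ having $t_w=1$, keeping the weight $1$. The rank does not change, and now $V$ is in bijection with $T$. Thus $T$ is admissible and $2e+1-|T|\le n$. ∎

## 6. Appendix: Complexity

We prove Theorem 4. By Theorem 2 the problem is in NP, with $T$ and the sets $N(x)$ as a certificate.

For hardness we use the vertex cover problem [K]. A similar link between covers and hypergraph colourings appears in [BT]. Let $\Gamma$ be a graph with $k$ vertices, and let $c$ be the least size of a set of vertices meeting every edge. After deleting isolated vertices and adding three disjoint edges, we may assume that no vertex is isolated and that $c\ge3$.

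Define a poset $P$ as follows. Its set $X$ of minimal elements consists of the vertices of $\Gamma$ and of further elements $p,q_1,\dots,q_k$. For each edge $ab$ and each $j$, there is a maximal element lying above exactly $p,q_j,a,b$. By Theorem 2, it suffices to prove
$$\tau(P)=|X|-c+2.$$

Let $C$ be a vertex cover of size $c$, and $C_0\subset C$ a subset of size $3$. Put $T=X\setminus(\{p\}\cup(C\setminus C_0))$, and let $N(y)=C_0$ for $y\in X\setminus T$. If $x$ lies above $p,q_j,a,b$ with $a\in C$, then $N(a)\subset N(p)$. Choose $N(x)$ to meet $N(p)$, $N(q_j)$ and $N(b)$. The family below $x$ is then connected. So is the whole family, since every element lies below a maximal element, and these all lie above $p$. Thus $T$ is admissible, with $|X\setminus T|=c-2$.

Conversely, let $T$ be admissible, and put $C=((X\setminus T)\cup N(p))\setminus\{p\}$. Whether or not $p\in T$, we have $|C|\le|X\setminus T|+2$. Suppose that $q_j,a,b$ are all outside $C$, for some $j$ and some edge $ab$. Then $N(p),N(q_j),N(a),N(b)$ are pairwise disjoint, and no set of size $3$ meets all four. This contradicts admissibility. So $C$ contains either all the $q_j$ or a vertex cover. In both cases $|C|\ge c$, and $|X\setminus T|\ge c-2$. ∎
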